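\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claimA}{Claim A}
\newtheorem*{claimB}{Claim B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\QU}{\mathbf Q_{\mathcal U}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\claimdone}{\hfill$\blacksquare$\par\medskip}

\title{A short proof of the consistency of
$\mathfrak i=\mathfrak f<\mathfrak u$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E17, 03E35, 06E05}
\keywords{maximal free sequence, independent system, ultrafilter number}

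\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chodounsk\'y, Fischer and
Greb\'{\i}k that
$\omega_1=\mathfrak i=\mathfrak f<\mathfrak u=\mathfrak c=\omega_2$
is consistent. Shelah's forcing for destroying an ultrafilter is replaced
by a poset of compact sets, and one combinatorial statement is carried
through the iteration. No use is made of games, the Sacks property or Cohen
preservation. The only results quoted are the basic facts about proper
forcing and its countable support iterations.
\end{abstract}

\maketitle

\section{Introduction}

For $a\subseteq\omega$ we write $a^1=a$ and $a^0=\omega\setminus a$, and
$a\subseteq^*b$ means that $a\setminus b$ is finite. A family of subsets of
$\omega$ is \emph{centered} if all its finite subfamilies have infinite
intersection. Ultrafilters are non-principal ultrafilters on $\omega$. The
following notion comes from Monk~\cite{monk}.

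\begin{definition}
A sequence $\langle a_\xi\mid\xi<\gamma\rangle$ of subsets of $\omega$ is
\emph{free} if
$\{a_\xi\mid\xi<\beta\}\cup\{a_\xi^0\mid\beta\le\xi<\gamma\}$ is centered
whenever $\beta\le\gamma$. It is \emph{maximal} if it has no proper free
end-extension.
\end{definition}

The least cardinalities of a maximal free sequence, of a maximal independent
system and of an ultrafilter base are denoted $\mathfrak f$, $\mathfrak i$
and $\mathfrak u$. Building on his work with
Goldstern~\cite{goldstern-shelah}, Shelah~\cite{shelah} constructed a model
of $\mathfrak i<\mathfrak u$. Chodounsk\'y, Fischer and
Greb\'{\i}k~\cite{cfg} reworked the construction and showed that the model
satisfies
\[\omega_1=\mathfrak i=\mathfrak f<\mathfrak u=\mathfrak c=\omega_2,\]
which answered a question of Monk. Their argument uses a poset of uniformly
branching trees, a game with partitions, and a second game on a filter. It
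also passes from the Sacks property to Cohen preservation, that is, to the
statement that every new dense open subset of the Cohen poset contains an
old dense set. The later treatments of the method by Switzer~\cite{switzer}
and by Fischer and Switzer~\cite{fischer-switzer} also rest on Cohen
preservation, and they quote Shelah's lemma for the limit stages.

We reprove the consistency result in full (Theorem~\ref{thm:main}). The plan
is still Shelah's: construct a selective independent system under
\textsf{CH}, and destroy ultrafilters one at a time while preserving it.
The savings come from three places.

First, a condition is just a compact subset of $2^\omega$ which realizes all
$0$--$1$ patterns on a suitable partition. Fusion reduces to compactness and
a choice between the even and the odd steps of a recursion. This choice is
an unfolded form of the two simultaneous plays of the partition game
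in~\cite{cfg}.

Second, the successor step (Theorem~\ref{thm:successor}) is done
differently. The argument in~\cite{cfg} forces one Boolean combination at a
time into a given set, and needs Cohen preservation to assemble the pieces.
We force a whole member of the relevant filter into the set at once, by
finding two disjoint ways of forcing each of its points. This removes Cohen
preservation from the proof.

Third, only one statement, \ref{S2} below, has to be preserved. It implies
by itself that the extension is $\omega^\omega$-bounding, so no preservation
theorem is needed for that property either. It also lets us construct the
free sequence directly in the final model.

The limit step is proved in the appendix. It is a shortened version
of~\cite[Lemma~3.2]{shelah} as presented in~\cite{cfg}, and follows the
pattern of the preservation of P-points~\cite{blass-shelah}.

\section{Basic considerations}\label{sec:basic}

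Let $\cA=\langle A_\alpha\mid\alpha<\omega_1\rangle$ be an independent
system. This means that the set
\[\cA^h=\bigcap\{A_\alpha^{h(\alpha)}\mid\alpha\in\operatorname{dom}h\}\]
is infinite for every finite partial function $h$ from $\omega_1$ to $2$.
We call these sets \emph{cells}, and we call $X\subseteq\omega$
\emph{thick} if it meets every cell. Each cell contains two disjoint cells.

Suppose also that $\cB=\langle B_\alpha\mid\alpha<\omega_1\rangle$ satisfies
\begin{equation}\label{eq:tower}
A_\alpha\subseteq B_\alpha\subseteq^*B_\beta
\qquad\text{for }\beta\le\alpha<\omega_1.
\end{equation}
Let $\cF$ be the filter of all sets $Y$ with $B_\alpha\subseteq^*Y$ for some
$\alpha$. In a forcing extension, $\cF$ denotes the filter defined there
from the same sequence $\cB$.

If $Y\in\cF$, then \emph{every cell has a subcell contained in $Y$}. Indeed,
intersecting the cell with $A_\alpha$ for a large $\alpha$ leaves only
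finitely many points outside $Y$. Each of them can be removed by
intersecting with $A_\beta^0$ or $A_\beta^1$ for a new index $\beta$. In
particular, members of $\cF$ are thick, and a thick set meets each cell in
an infinite set.

For $f\in\omega^\omega$, a set $B$ is \emph{$f$-sparse} if $f(n)<k$ for all
$n<k$ in $B$.

\begin{definition}
A pair $(\cA,\cB)$ as above is \emph{selective} if
\begin{enumerate}
\renewcommand{\theenumi}{(S\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\item\label{S1} for every $f\in\omega^\omega$ some $B_\alpha$ is $f$-sparse,
\item\label{S2} every thick set belongs to $\cF$.
\end{enumerate}
\end{definition}

This is a form of Shelah's selective independent systems, and \ref{S2}
corresponds to the characterization of dense systems in~\cite{cfg}. The free
sequence in the next proof is modelled on the one in~\cite{cfg}.

\begin{proposition}\label{prop:small}
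If a selective pair exists, then $\mathfrak i=\mathfrak f=\omega_1$.
\end{proposition}

\begin{proof}
A countable independent system or free sequence can be extended by any set
which splits all its infinite Boolean combinations. Hence
$\mathfrak i,\mathfrak f\ge\omega_1$. The system $\cA$ is maximal, because
by \ref{S2} a set and its complement cannot both be thick.

Every infinite $S\subseteq\omega$ has an infinite subset whose complement is
in $\cF$. Indeed, by \ref{S1} some $B_\alpha$ contains no two consecutive
elements of $S$, and then $S\setminus B_\alpha$ is such a subset.

Enumerate the cells as $\{c_\xi\mid\xi<\omega_1\}$ and define $a_\xi\in\cF$
recursively. Let $a_0$ be co-infinite. Given $a_\xi$, choose an infinite
$S_\xi\subseteq a_\xi\cap c_\xi$ with complement in $\cF$, and put
$a_{\xi+1}=a_\xi\setminus S_\xi$. For limit $\xi$ let $a_\xi=B_\alpha$,
where $\alpha\ge\xi$ is so large that $B_\alpha\subseteq^*a_\eta$ for all
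$\eta<\xi$. The resulting sequence generates $\cF$. It consists of infinite
co-infinite sets and is strictly decreasing modulo finite sets, so it is
free.

Suppose that appending $X$ gives a free sequence. Then $X\cap a_\xi$ is
infinite for all $\xi$, so $X^0\notin\cF$. By \ref{S2}, $X$ contains some
$c_\xi$. But then $a_\xi\cap a_{\xi+1}^0\cap X^0=\emptyset$, contradicting
freeness.
\end{proof}

For infinite $Y\subseteq\omega$ and $k\in\omega$, let $\ell_Y(k)$ be the
least $n$ such that $Y\cap k\subseteq n$. The function $\ell_Y$ tends to
infinity, and the intervals $[\ell_Y(k),k+1)$ for $k\in Y$ are pairwise
disjoint. We need the usual diagonal property in the following form.

\begin{lemma}\label{lem:diagonal}
Let $(\cA,\cB)$ be selective and let $Y_n\in\cF$ for $n\in\omega$. There is
$Y\in\cF$ such that $k\in Y_{\ell_Y(k)}$ for every $k\in Y$.
\end{lemma}

\begin{proof}
Choose $\alpha$ with $B_\alpha\subseteq^*Y_n$ for all $n$, and $f$ with
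$B_\alpha\setminus f(n)\subseteq Y_{n+1}$ for all $n$. Any $f$-sparse
$Y\in\cF$ contained in $B_\alpha\cap Y_0$ works.
\end{proof}

\begin{lemma}\label{lem:bounding}
Let $(\cA,\cB)$ be selective in $V$, and let $W$ be an extension with the
same $\omega_1$ in which \ref{S2} holds. Then $(\cA,\cB)$ is selective
in~$W$.
\end{lemma}

\begin{proof}
The cells $d_n=A_n\setminus\bigcup_{i<n}A_i$ for $n\in\omega$ are pairwise
disjoint, and each cell has infinite intersection with one of them. So for
$f\in\omega^\omega\cap W$ the set $\bigcup_n(d_n\setminus f(n))$ is thick.
By \ref{S2} it contains a set $Y=B_\alpha\setminus m$. The function
$g(n)=\min(Y\cap d_n)$ belongs to $V$, and $f\le g$. Some $B_\beta$ is
$g$-sparse, hence $f$-sparse.
\end{proof}

\section{The forcing notion}\label{sec:forcing}

Fix an ultrafilter $\cU$, and call a subset of $\omega$ \emph{small} if it
is not in $\cU$. A \emph{$\cU$-partition} is a family $E$ of pairwise
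disjoint nonempty small sets with $\bigcup E\in\cU$. Such a family is
infinite, and it remains a $\cU$-partition when finitely many members are
deleted. A $\cU$-partition $E'$ is \emph{coarser} than $E$ if each member of
$E'$ is a union of members of $E$. We allow $\bigcup E'\ne\bigcup E$.

A point $x\in2^\omega$ \emph{realizes} the pattern $z\colon E\to2$ if $x$ is
constantly $z(e)$ on each $e\in E$. A set $K\subseteq2^\omega$
\emph{shatters} $E$ if every pattern is realized by a point of $K$. In that
case $K$ also shatters every coarser $\cU$-partition.

\begin{definition}
The poset $\QU$ consists of the compact subsets of $2^\omega$ which shatter
some $\cU$-partition. It is ordered by inclusion.
\end{definition}

\begin{lemma}\label{lem:kill}
The poset $\QU$ adds a set $r\subseteq\omega$ such that every member of
$\cU$ meets both $r$ and its complement.
\end{lemma}

\begin{proof}
Put $n\in r$ if some condition in the generic filter has $x(n)=1$ for all
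its points $x$. Let $K$ shatter $E$ and let $Y\in\cU$. Then $Y$ meets two
different sets $e_0,e_1\in E$. The points of $K$ which are $0$ on $e_0$ and
$1$ on $e_1$ form a condition, and it forces that $Y$ meets both $r$
and~$r^0$.
\end{proof}

\begin{lemma}\label{lem:cover}
If a condition $K$ is covered by finitely many conditions $K_i$, then these
are predense below $K$. In particular, $K$ forces whatever all the $K_i$
force.
\end{lemma}

\begin{proof}
Let $M\le K$ shatter $E$. The patterns realized in $M\cap K_i$ form a closed
subset of $2^E$. These finitely many sets cover $2^E$, so one of them has
nonempty interior. The corresponding set $M\cap K_i$ shatters a cofinite
subfamily of $E$, so it is a condition.
\end{proof}

\begin{lemma}\label{lem:common}
Let $D\subseteq\QU$ be open dense, and let $K_1,\dots,K_m$ be conditions
shattering $E$. There are $K_i'\le K_i$ in $D$ which all shatter one
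$\cU$-partition coarser than $E$.
\end{lemma}

\begin{proof}
We can treat the conditions one after another, so assume $m=1$. The points
of $K_1$ which are constant on every member of $E$ form a condition. Take
$K_1'\in D$ below it, shattering a $\cU$-partition $H$. No $e\in E$ meets two
members of $H$, since some point of $K_1'$ takes different values on those
two members.

For $d\in H$ let $d'$ be the union of the members of $E$ which meet $d$. The
sets $d'$ are pairwise disjoint and cover $\bigcup E\cap\bigcup H\in\cU$.
Each $d'$ is small, as it misses $(\bigcup H)\setminus d\in\cU$. A point of
$K_1'$ which is constant on $d$ has the same constant value on $d'$. So the
nonempty sets $d'$ form a $\cU$-partition which is coarser than $E$ and
shattered by $K_1'$.
\end{proof}

\begin{proposition}\label{prop:fusion}
Let $K\in\QU$, and let $D_n\subseteq\QU$ be open dense for $n\in\omega$.
There are $L\le K$ and a $\cU$-partition $\{e_n\mid n\in\omega\}$ shattered
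by $L$ such that every point of $L$ is constant on every $e_n$, and
\[L_f=\{x\in L\mid x\text{ is constantly }f(i)\text{ on }e_i
\text{ for all }i<n\}\in D_n\]
for all $n\in\omega$ and $f\in2^n$. Moreover, $\QU$ is proper.
\end{proposition}

\begin{proof}
We may assume that the sets $D_n$ decrease and that $K\in D_0$. We construct
$\cU$-partitions $E_n$ and, for $s\in3^n$, conditions $K_s$ shattering
$E_n$. Start with $K_\emptyset=K$ and any $E_0$ shattered by $K$.

At step $n$, Lemma~\ref{lem:common} gives conditions $K_{s\conc2}\le K_s$ in
$D_n$ for $s\in3^n$, all shattering some $E_{n+1}$ coarser than $E_n$.
Deleting a member of $E_{n+1}$ if necessary, arrange that the least element
of $\bigcup E_n$ belongs to
\[\Delta_n=\bigcup E_n\setminus\bigcup E_{n+1}.\]
Then $\{\Delta_n\}\cup E_{n+1}$ is a $\cU$-partition coarser than $E_n$.
Hence for $i<2$ the set
\[K_{s\conc i}=\{x\in K_s\mid x\text{ is constantly }i\text{ on }\Delta_n\}\]
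also shatters $E_{n+1}$. This completes the recursion.

The small sets $\Delta_n$ partition $\bigcup E_0$. So for some $j<2$ the
sets $e_n=\Delta_{2n+j}$ form a $\cU$-partition. For $f\in2^n$ let
$\hat f\in3^{2n+j}$ have the value $f(i)$ at $2i+j$ for $i<n$, and the value
$2$ elsewhere. The points of $K_{\hat f}$ are constantly $f(i)$ on $e_i$ for
$i<n$. Also $K_{\hat f}\in D_n$: for $n=0$ this holds because $K\in D_0$,
and for $n>0$ the sequence $\hat f$ ends with $2$, so
$K_{\hat f}\in D_{2n+j-1}$. Put
\[L=\bigcap_{n\in\omega}\ \bigcup_{f\in2^n}K_{\hat f}.\]
For $z\in2^\omega$ the compact sets $K_{\widehat{z\res n}}$ decrease, and
any point of their intersection lies in $L$ and realizes the pattern
$e_n\mapsto z(n)$. Thus $L$ shatters $\{e_n\mid n\in\omega\}$. Each $L_f$ is
a condition contained in $K_{\hat f}$, so $L$ is as required.

For properness, let $N\prec H(\theta)$ be countable with $\cU,K\in N$, where
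$\theta$ is large. Choose decreasing open dense sets $D_n\in N$ so that every
open dense set in $N$ contains one of them. Make each choice in the recursion
inside $N$. By Lemma~\ref{lem:cover}, the set
$\{K_{\hat f}\mid f\in2^n\}\subseteq D_n\cap N$ is predense below $L$ for
every $n$. So $L$ is $N$-generic.
\end{proof}

\section{Selective pairs}\label{sec:pairs}

\begin{proposition}\label{prop:exists}
Under \textsf{CH} there is a selective pair.
\end{proposition}

\begin{proof}
Let $\{X_\alpha\mid\alpha<\omega_1\}=\mathcal P(\omega)$ and
$\{f_\alpha\mid\alpha<\omega_1\}=\omega^\omega$. We define $A_\alpha$ and
$B_\alpha$ recursively so that \eqref{eq:tower} holds and
$\cA^h\cap B_\alpha$ is infinite whenever
$\operatorname{dom}h\subseteq\alpha+1$.

At stage $\alpha$, the sets $\cA^h\cap\bigcap_{\beta\in u}B_\beta$, where
$\operatorname{dom}h$ and $u$ are finite subsets of $\alpha$, are all
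infinite. Let $X=X_\alpha$ if $X_\alpha$ meets each of them in an infinite
set, and let $X=\omega$ otherwise. List these functions $h$ as
$\langle h_n\mid n\in\omega\rangle$, each occurring infinitely often, and
write $\alpha$ as an increasing union of finite sets $u_n$. Choose an
increasing sequence of points
\[k_n\in X\cap\cA^{h_n}\cap\bigcap_{\beta\in u_n}B_\beta\]
growing so fast that $B_\alpha=\{k_n\mid n\in\omega\}$ is $f_\alpha$-sparse.
Let $A_\alpha\subseteq B_\alpha$ split each of the countably many infinite
sets $\cA^{h_n}\cap B_\alpha$. This completes the recursion, and \ref{S1}
holds.

Suppose that $X_\alpha$ is thick. Each set tested at stage $\alpha$ almost
contains a cell of the form $\cA^h\cap A_\alpha$. Therefore $X=X_\alpha$ at
that stage, and $B_\alpha\subseteq X_\alpha$. This proves \ref{S2}.
\end{proof}

\begin{theorem}\label{thm:successor}
If $(\cA,\cB)$ is a selective pair and $\cU$ is an ultrafilter, then $\QU$
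forces \ref{S2}.
\end{theorem}

\begin{proof}
Let $K$ force that $\dot X$ is thick. We look for a stronger condition
forcing some member of $\cF$ to be a subset of $\dot X$. Take $L\le K$ and
$\{e_n\mid n\in\omega\}$ from Proposition~\ref{prop:fusion} so that $L_f$
decides $\dot X\cap|f|$ for every $f\in2^{<\omega}$. Say that $f$
\emph{forces} a statement if $L_f$ does. By Lemma~\ref{lem:cover},
\begin{equation}\label{eq:decide}
\parbox{0.8\textwidth}{if $g$ does not force $k\in\dot X$ and $|g|\le k+1$,
then some extension of $g$ of length $k+1$ forces $k\notin\dot X$.}
\end{equation}

Call $S\subseteq\omega$ \emph{negligible} if $\bigcup_{n\in S}e_n$ is small.
Of any two disjoint sets, at least one is negligible. An interval $[m,n)$
\emph{secures} a statement $\varphi$ \emph{above} $f$ if $|f|\le m<n$ and
every $g\in2^m$ extending $f$ has an extension in $2^n$ which forces
$\varphi$. We omit `above $f$' when $f$ is empty.

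\begin{claimA}
Let $I_k$ for $k\in T$ be pairwise disjoint intervals with negligible union,
and let $I_k$ secure $\varphi_k$ above $f$. Then some condition below $L$
forces all the $\varphi_k$.
\end{claimA}

Let $M$ be the compact set
\[L_f\cap\bigcap_{k\in T}\ \bigcup
\{L_g\mid g\in2^{1+\max I_k}\text{ and }g\text{ forces }\varphi_k\}.\]
The sets $e_n$ with $n\ge|f|$ and $n\notin\bigcup_kI_k$ form a
$\cU$-partition. Prescribe values $z(n)$ for these $n$ arbitrarily, and let
$z$ begin with $f$. Now fill in the intervals from left to right so that
$z\res(1+\max I_k)$ forces $\varphi_k$ for each $k\in T$. A point of $L$
realizing $e_n\mapsto z(n)$ belongs to $M$. Hence $M$ is a condition, and it
forces each $\varphi_k$ by Lemma~\ref{lem:cover}.\claimdone

\begin{claimB}
Let $a\in\omega^\omega$ tend to infinity and let $B\in\cF$. There is
$Y\subseteq B$ in $\cF$ such that $[\ell_Y(k),a(k))$ secures $k\in\dot X$
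for every $k\in Y$.
\end{claimB}

For $f\in2^{<\omega}$ let $R_f$ be the set of all $k$ such that $a(k)>|f|$
and some extension of $f$ of length $a(k)$ forces $k\in\dot X$. It suffices
to show that each $R_f$ is thick. For then $R_f\in\cF$ by \ref{S2}, and we
can apply Lemma~\ref{lem:diagonal} to the sets
$Y_n=B\cap\bigcap_{f\in2^n}R_f$.

Suppose that $R_f$ misses a cell $c$. Lemma~\ref{lem:diagonal}, applied to
the cofinite sets $\{k\mid a(k)>n\}$, gives $Z\in\cF$ with $\ell_Z(k)<a(k)$
for all $k\in Z$. Choose disjoint cells $c_0,c_1\subseteq c$ contained in
$\{k\in Z\mid\ell_Z(k)\ge|f|\}\in\cF$. Let $k\in c_0\cup c_1$. Since
$k\notin R_f$, no extension of $f$ of length $\ell_Z(k)$ forces
$k\in\dot X$. By \eqref{eq:decide}, the interval $I_k=[\ell_Z(k),k+1)$
secures $k\notin\dot X$ above $f$. These intervals are pairwise disjoint, so
$\bigcup_{k\in c_i}I_k$ is negligible for some $i<2$. By Claim~A, a
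condition below $L$ forces $\dot X\cap c_i=\emptyset$. This is impossible, as
$\dot X$ is forced to be thick.\claimdone

We use Claim~B twice. With $a(k)=k+1$ and $B=\omega$ it gives a set $Y$.
With $a=\ell_Y$ and $B=Y$ it gives a set $Y'\subseteq Y$ in $\cF$. For
$k\in Y'$, each of the two intervals
\[I_k^0=[\ell_{Y'}(k),\ell_Y(k)),\qquad I_k^1=[\ell_Y(k),k+1)\]
secures $k\in\dot X$. They divide $[\ell_{Y'}(k),k+1)$ into two parts, so all
the intervals $I_k^i$ are pairwise disjoint. Hence $\bigcup_{k\in Y'}I_k^i$
is negligible for some $i<2$. By Claim~A, a condition below $L$ forces
$Y'\subseteq\dot X$.
\end{proof}

We recall the standard facts about iterations; see~\cite[Section~2]{abraham}.

\begin{fact}\label{fact:iteration}
A countable support iteration of proper posets is proper, and it adds no new
reals at limit stages of uncountable cofinality. Suppose in addition that
\textsf{GCH} holds, the length is $\omega_2$, and each iterand is forced to
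have size at most the continuum. Then each proper initial segment has a
dense subset of size at most $\omega_1$ and forces \textsf{CH}. The whole
iteration is $\omega_2$-c.c.\ and forces $\mathfrak c\le\omega_2$, and every
set of at most $\omega_1$ reals in the final model belongs to an
intermediate model.
\end{fact}

\begin{theorem}\label{thm:main}
If \textsf{ZFC} is consistent, then so is \textsf{ZFC} together with
\[\omega_1=\mathfrak i=\mathfrak f<\mathfrak u=\mathfrak c=\omega_2.\]
\end{theorem}

\begin{proof}
Assume \textsf{GCH} and fix a selective pair by
Proposition~\ref{prop:exists}. Iterate posets of the form $\QU$ with
countable support for $\omega_2$ steps. They are proper and have size
$\mathfrak c$, so Fact~\ref{fact:iteration} applies. By the usual
bookkeeping, each family of at most $\omega_1$ subsets of $\omega$ in the
final model is considered at some stage at which it has already appeared. If
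it is a base of an ultrafilter $\cU$ at that stage, we force with $\QU$.
Otherwise we use an arbitrary ultrafilter.

A base of size at most $\omega_1$ for an ultrafilter in the final model would
also be an ultrafilter base at the stage where it is considered.
Lemma~\ref{lem:kill} rules this out. Hence
$\mathfrak u=\mathfrak c=\omega_2$.

By induction, the pair is selective at every stage up to and including
$\omega_2$. Indeed, \ref{S2} holds at successor stages by
Theorem~\ref{thm:successor} and at limit stages by Theorem~\ref{thm:limit}
below, and Lemma~\ref{lem:bounding} supplies \ref{S1}.
Proposition~\ref{prop:small}, applied in the final model, gives
$\mathfrak i=\mathfrak f=\omega_1$.
\end{proof}

\appendix
\section*{Appendix: Limit stages of the iteration}

Let $\langle P_\gamma\mid\gamma\le\delta\rangle$ be a countable support
iteration of proper posets. Passing to separative quotients, we take the
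iterands, and hence all $P_\gamma$, to be separative. If $G$ is
$P_\gamma$-generic, we write
$P_\delta/G=\{r\in P_\delta\mid r\res\gamma\in G\}$.

If $r\in P_\delta/G$ and $D\in V$ is dense below $r$ in $P_\delta$, then
\begin{equation}\label{eq:quotient}
\text{some }r'\le r\text{ belongs to }D\cap(P_\delta/G),
\end{equation}
because $\{r'\res\gamma\mid r'\le r,\ r'\in D\}$ is dense below
$r\res\gamma$. We also use the properness extension
lemma~\cite[Lemma~2.8]{abraham}.

\begin{fact}\label{fact:extension}
Let $\theta$ be large, and let $N\prec H(\theta)$ be countable and contain
the iteration and the ordinals $\gamma<\gamma'\le\delta$. Suppose that
$q\in P_\gamma$ is $N$-generic and forces
$\dot p\in N\cap(P_{\gamma'}/\dot G_\gamma)$. Then there is an $N$-generic
$q'\in P_{\gamma'}$ with $q'\res\gamma=q$ which forces
$\dot p\in\dot G_{\gamma'}$.
\end{fact}

\begin{theorem}\label{thm:limit}
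Let $\delta$ be a limit ordinal, and suppose that the pair
$(\cA,\cB)\in V$ is forced to be selective by every $P_\gamma$ with
$\gamma<\delta$. Then $P_\delta$ forces \ref{S2}.
\end{theorem}

\begin{proof}
If $\delta$ has uncountable cofinality, no new reals appear at stage
$\delta$. So let $0=\delta_0<\delta_1<\cdots$ be cofinal in $\delta$, and let
$p\in P_\delta$ force that $\dot X$ is thick. Statements about $\dot X$
always refer to the forcing relation of $P_\delta$ in $V$.

Let $G$ be $P_\gamma$-generic, where $\gamma<\delta$. In $V[G]$, say that
$r\in P_\delta/G$ \emph{allows} $Y\subseteq\omega$ if for every $m$ some
$r'\le r$ in $P_\delta/G$ forces $Y\cap m\subseteq\dot X$. Subsets of
allowed sets are allowed.

\begin{claimA}
In $V[G]$, every $r\le p$ in $P_\delta/G$ allows a member of $\cF$.
\end{claimA}

For $t\le p$ in $P_\delta/G$, let $X(t)$ be the set of all $k$ such that some
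$t'\le t$ in $P_\delta/G$ forces $k\in\dot X$. This set is thick by
\eqref{eq:quotient}, so $X(t)\in\cF$. Define conditions $t_s\in P_\delta/G$
for finite $s\subseteq\omega$, starting with $t_\emptyset=r$. For $k$ above
all elements of $s$, choose $t_{s\cup\{k\}}\le t_s$ so that it forces
$k\in\dot X$ if $k\in X(t_s)$. Apply Lemma~\ref{lem:diagonal} to the sets
$\bigcap_{s\subseteq n}X(t_s)$. The resulting $Y\in\cF$ has
$k\in X(t_{Y\cap k})$ for all $k\in Y$. Thus $t_{Y\cap m}$ forces
$Y\cap m\subseteq\dot X$ for every $m$.\claimdone

\begin{claimB}
For $\gamma<\delta$, the following set is dense below $p$: the set of all
$r\in P_\delta$ for which there is $Z\in\cF\cap V$ such that $r\res\gamma$
forces that $r$ allows $Z$.
\end{claimB}

Let $r\le p$. Every member of $\cF$ contains a set $B_\alpha\setminus m$, so
by Claim~A there are $u\le r\res\gamma$ and $Z\in\cF\cap V$ such that $u$
forces that $r$ allows $Z$. Let $r'$ be $r$ with $r\res\gamma$ replaced by
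$u$. If $u\in G$, then every extension of $r$ in $P_\delta/G$ has a common
extension with $r'$ in $P_\delta/G$. Hence $u$ forces that $r'$
allows~$Z$.\claimdone

Fix a countable $N\prec H(\theta)$ containing the iteration, the pair, $p$,
$\dot X$ and $\langle\delta_n\mid n\in\omega\rangle$. By Claim~A for
$\gamma=0$, the condition $p$ allows a member of $\cF$. Let $Y$ be the
intersection of this member with $B_{N\cap\omega_1}$. Then $Y\in\cF\cap V$,
$p$ allows $Y$, and $Y\subseteq^*B_\alpha$ for all
$\alpha\in N\cap\omega_1$. We will force $Y\subseteq\dot X$.

Write $G_n$ for the generic filter on $P_{\delta_n}$. We construct
$N$-generic conditions $q_n\in P_{\delta_n}$ with
$q_{n+1}\res\delta_n=q_n$, and $P_{\delta_n}$-names $\dot p_n$, such that
$q_n$ forces the following:
\begin{enumerate}
\item $\dot p_n\in N\cap(P_\delta/G_n)$, and $\dot p_n\le\dot p_{n-1}$ if
$n>0$;
\item $\dot p_n$ allows $Y$;
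\item $\dot p_n$ forces $Y\cap n\subseteq\dot X$.
\end{enumerate}
Start with $\dot p_0=p$ and the trivial $q_0$.

For the inductive step, work in $V[G_n]$ with $q_n\in G_n$. Recall that
$N[G_n]\prec H(\theta)^{V[G_n]}$ and $N[G_n]\cap V=N$. Let $S$ be the set of
all finite $s\subseteq\omega$ such that some extension of $p_n$ in
$P_\delta/G_n$ forces $s\subseteq\dot X$. By Claim~B and
\eqref{eq:quotient}, for each $s\in S$ we can choose $r_s\le p_n$ in
$P_\delta/G_n$ and $Z_s\in\cF\cap V$ so that
\[r_s\Vdash s\subseteq\dot X\qquad\text{and}\qquad
r_s\res\delta_{n+1}\Vdash\text{`$r_s$ allows $Z_s$'}.\]
Lemma~\ref{lem:diagonal} gives $Z\in\cF$ such that $k\in Z_s$ whenever
$k\in Z$, $s\in S$ and $s\subseteq\ell_Z(k)$. By elementarity, make these
choices in $N[G_n]$. Then each $r_s$ is in $N$. Also $B_\alpha\subseteq^*Z$
for some $\alpha\in N\cap\omega_1$, so $Y\subseteq^*Z$.

Pick $j\in Y$ with $j\ge n$ and $Y\setminus j\subseteq Z$, and let
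$s=Y\cap(j+1)$. Since $p_n$ allows $Y$, we have $s\in S$. If $k\in Y$ and
$k>j$, then $j,k\in Z$, so $s\subseteq\ell_Z(k)$ and $k\in Z_s$. Thus
$Y\subseteq s\cup Z_s$. Put $p_{n+1}=r_s$. This condition forces
$Y\cap(n+1)\subseteq\dot X$, and $p_{n+1}\res\delta_{n+1}$ forces that
$p_{n+1}$ allows $Y$. Back in $V$, let $\dot p_{n+1}$ name this condition.
Fact~\ref{fact:extension} gives an $N$-generic $q_{n+1}$ with
$q_{n+1}\res\delta_n=q_n$ which forces
$\dot p_{n+1}\res\delta_{n+1}\in G_{n+1}$. This completes the step.

Let $q=\bigcup_nq_n\in P_\delta$. Suppose that $q'\le q$ decides
$\dot p_n$ to be $r$. By (1), $q'$ forces $r\res\delta_m\in G_m$ for all
$m\ge n$. By separativity $q'\res\delta_m\le r\res\delta_m$ for all these
$m$, so $q'\le r$. Therefore $q$ forces every $\dot p_n$ into the generic
filter. In particular $q\le p$, and by (3), $q$ forces $Y\subseteq\dot X$.
\end{proof}

\begin{thebibliography}{CFG19}

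\bibitem[Abr10]{abraham}
U.~Abraham, \emph{Proper forcing}, Handbook of Set Theory (M.~Foreman and
A.~Kanamori, eds.), Springer, 2010, 333--394.

\bibitem[BS87]{blass-shelah}
A.~Blass and S.~Shelah, \emph{There may be simple $P_{\aleph_1}$- and
$P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward
directed}, Ann. Pure Appl. Logic \textbf{33} (1987), 213--243.

\bibitem[CFG19]{cfg}
D.~Chodounsk\'y, V.~Fischer and J.~Greb\'{\i}k, \emph{Free sequences in
$\mathcal P(\omega)/\mathrm{fin}$}, Arch. Math. Logic \textbf{58} (2019),
1035--1051.

\bibitem[FS22]{fischer-switzer}
V.~Fischer and C.~B.~Switzer, \emph{Cohen preservation and independence},
arXiv:2208.09854.

\bibitem[GS90]{goldstern-shelah}
M.~Goldstern and S.~Shelah, \emph{Ramsey ultrafilters and the reaping
number---$\mathrm{Con}(\mathfrak r<\mathfrak u)$}, Ann. Pure Appl. Logic
\textbf{49} (1990), 121--142.

\bibitem[Mon11]{monk}
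J.~D.~Monk, \emph{Maximal free sequences in a Boolean algebra}, Comment.
Math. Univ. Carolin. \textbf{52} (2011), 593--610.

\bibitem[She92]{shelah}
S.~Shelah, \emph{$\mathrm{Con}(\mathfrak u>\mathfrak i)$}, Arch. Math. Logic
\textbf{31} (1992), 433--443.

\bibitem[Swi22]{switzer}
C.~B.~Switzer, \emph{Selective independence and $h$-perfect tree forcing
notions}, arXiv:2202.12046.

\end{thebibliography}

\end{document}
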